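\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Multipliers in Bessel potential spaces: an elementary proof]{Multipliers in Bessel potential spaces. An elementary proof for smoothness indices of different sign}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Belyaev and Shkalikov: if $p\leqslant q$ and either $s\geqslant t\geqslant 0$, $s>n/p$, or $t\geqslant s\geqslant 0$, $t>n/q'$, then
$$
M[H^s_p(\mathbb R^n)\to H^{-t}_q(\mathbb R^n)]
=H^{-t}_{q,\,unif}(\mathbb R^n)\cap H^{-s}_{p',\,unif}(\mathbb R^n).
$$
A single commutator identity yields both the product estimate and the localization estimate that are needed. The proof rests on the inequalities of H\"older, Minkowski and Young, and uses no interpolation, singular integrals or square functions. It therefore also covers the endpoints $p=1$ and $q=\infty$.
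\end{abstract}

\maketitle

\section{INTRODUCTION}

This paper gives an elementary proof of the known description of $M[H^s_p\to H^{-t}_q]$, $s,t\geqslant 0$, the space of multipliers between two Bessel potential spaces on $\mathbb R^n$. The description is in terms of the uniformly localized spaces $H^\sigma_{a,\,unif}$.

The model for such results is the theorem of R.~Strichartz \cite{Str} that $M[H^s_p\to H^s_p]=H^s_{p,\,unif}$ for $1<p<\infty$ and $s>n/p$. Indices of different sign arise for Schr\"odinger operators with distributional potentials, as in the work of M.\,I.~Neiman-Zade and A.\,A.~Shkalikov \cite{NZSh1}. Under conditions of Strichartz type, the space $M[H^s_p\to H^{-t}_q]$ was first identified in the following cases:

\smallskip
1) $s=t$ with $q\in\{p,p'\}$, and $p=q=2$, by J.\,G.~Bak, M.\,I.~Neiman-Zade and A.\,A.~Shkalikov \cite{BSh,NZSh2};

2) $p=q$ with $s,t\in\mathbb N$, by V.\,G.~Maz'ya and T.\,O.~Shaposhnikova \cite{MSh};

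3) $s=t$ or $q=p'$, by A.\,A.~Belyaev \cite{Bel}.
\smallskip

The general statement is as follows. For $1<p,q<\infty$ it is the main theorem of A.\,A.~Belyaev and A.\,A.~Shkalikov \cite[Theorem 1]{BS18}.

\begin{theorem}\label{main}
Let $1\leqslant p<\infty$, $1<q\leqslant\infty$ and $s,t\geqslant 0$. Then
\begin{equation}\label{emb}
M[H^s_p\to H^{-t}_q]\subset H^{-t}_{q,\,unif}\cap H^{-s}_{p',\,unif}
\end{equation}
continuously. Suppose further that $p\leqslant q$ and that
\begin{equation}\label{cond}
\text{\rm (a)}\ \ s\geqslant t,\ \ s>\frac np\qquad\text{or}\qquad
\text{\rm (b)}\ \ t\geqslant s,\ \ t>\frac n{q'}.
\end{equation}
Then the two sides of \eqref{emb} coincide and have equivalent norms.
\end{theorem}

The proof in \cite{BS18} takes a product estimate and a localization theorem for multipliers from \cite{BS17}, and then treats three regions of indices separately. The hardest region is $p<q'$, $s-n/p<t-n/q'$. There the multiplier is written as a sum of derivatives, a lemma on differentiating multipliers is proved by induction and complex interpolation, and the product estimate is applied in four further cases, according to the signs of $n-s$ and $n-t$. We know of no other proof of the full theorem. The later periodic analogue \cite{BS22} does not include the hardest region.

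The proof below uses none of these auxiliary results. Its core is Lemma~\ref{holder}: when the frequencies of $h$ lie essentially below those of $w$, H\"older's inequality for $hw$ holds with all the smoothness placed on $w$. A telescoping identity writes an arbitrary product as a series of such products, and the norms of the terms decay geometrically. The same lemma, at frequency scale one, provides the localization. Since the series converges absolutely, we also avoid the square functions and maximal inequalities on which the usual paraproduct estimates in $H^s_p$ depend.

The ingredients have known origins. The telescoping identity is a regrouping of J.-M.~Bony's decomposition \cite{Bony}. The commutator in Lemma~\ref{holder} is that of T.~Kato and G.~Ponce \cite{KP}, and its dyadic pieces are estimated in the standard way \cite[Lemma 2.97]{BCD}. The idea of avoiding square functions by commuting the fractional derivative past the low-frequency factor appears in the work of J.~Bourgain and D.~Li on the endpoint Kato--Ponce inequality \cite{BL}; see also \cite{OW}. Estimate \eqref{loc} is a continuous form of one half of Strichartz's localization theorem \cite{Str}. Integration over all translates of a window is borrowed from H.\,G.~Feichtinger's amalgam spaces (see \cite{Fei}). Steps 1 and 2 in \S\,4 are the usual duality and symmetry arguments, as in \cite{BS17,BS18}. Our contribution is the reduction of the rest of the theorem to one elementary lemma.

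In \S\,2 we fix the definitions and a dyadic decomposition. In \S\,3 we prove three lemmas, and in \S\,4 we deduce Theorem~\ref{main}.

\section{BASIC DEFINITIONS AND FACTS}

{\bf 1.} All spaces are taken over $\mathbb R^n$. We write $D$ for the test functions, $S$ for the Schwartz space, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing with $D'$ or $S'$. The norm of $L_a$ is $\|\cdot\|_a$, and $1/a+1/a'=1$. We put $f_{(z)}(x)=f(x-z)$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. An intersection of two spaces carries the maximum of the two norms. Constants $C$ depend only on $n$, on the smoothness and integrability indices, and on the cutoffs $\eta$, $\chi$ fixed below.

\medskip

{\bf 2.} The spaces are defined as in \cite{BS18}. Let $J_\sigma$ be the Fourier multiplier with symbol $(1+|\xi|^2)^{\sigma/2}$. Fix $\eta\in D$ with $0\leqslant\eta\leqslant1$ and $\eta(x)=1$ for $|x|\leqslant 1$.

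\begin{definition}
For $\sigma\in\mathbb R$ and $1\leqslant a\leqslant\infty$, the space $H^\sigma_a$ consists of all $v\in S'$ with $J_\sigma v\in L_a$. Its norm is $\|v\|_{\sigma,a}=\|J_\sigma v\|_a$.
\end{definition}

\begin{definition}
The space $H^\sigma_{a,\,unif}$ consists of all $u\in D'$ such that $\varphi u\in H^\sigma_a$ for every $\varphi\in D$ and the norm $\sup_z\|\eta_{(z)}u\|_{\sigma,a}$ is finite.
\end{definition}

\begin{definition}
The space $M[H^s_p\to H^{-t}_q]$ consists of all $u\in D'$ for which there is an $A\geqslant0$ such that $fu\in H^{-t}_q$ and $\|fu\|_{-t,q}\leqslant A\|f\|_{s,p}$ for every $f\in D$. The norm of $u$ is the least such $A$.
\end{definition}

Let $1\leqslant a<\infty$. A distribution $v$ belongs to $H^{-\sigma}_{a'}$ and has norm at most $A$ if and only if
\begin{equation}\label{dual}
|\langle v,g\rangle|\leqslant A\|g\|_{\sigma,a}\qquad\text{for all } g\in D.
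\end{equation}
Indeed, \eqref{dual} extends by density to all $g\in S$. The claim then follows from $\langle v,g\rangle=\langle J_{-\sigma}v,J_\sigma g\rangle$, $J_\sigma S=S$ and $(L_a)^*=L_{a'}$.

\medskip

{\bf 3.} Fix an even function $\chi\in D$, $\chi\geqslant0$, equal to $1$ for $|\xi|\leqslant1$ and to $0$ for $|\xi|\geqslant2$. Let $R_0=I$, and for $j\geqslant1$ let $R_j$ be the Fourier multiplier with symbol $1-\chi(2^{1-j}\xi)$. Put $\Delta_j=R_j-R_{j+1}$ for $j\geqslant 0$. Then:

\smallskip
1) for $j\geqslant0$, the symbols of $\Delta_j$ and $I-R_{j+1}$ vanish when $|\xi|\geqslant2^{j+1}$;

2) for $j\geqslant1$, the symbols of $\Delta_j$ and $R_j$ vanish when $|\xi|\leqslant2^{j-1}$;

3) for $f\in S$ we have $R_jf\to0$ in $S$, and hence $R_jf=\sum_{l\geqslant j}\Delta_lf$ in $S$.
\smallskip

For $\gamma\in\mathbb R$, the operator $J_\gamma\Delta_j$ is convolution with a Schwartz function $K_j^\gamma(x)=2^{j(n+\gamma)}k_j(2^jx)$, where
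$$
\hat k_j(\xi)=(4^{-j}+|\xi|^2)^{\gamma/2}\bigl(\chi(\xi)-\chi(2\xi)\bigr),\qquad j\geqslant1.
$$
These functions are supported in $1/2\leqslant|\xi|\leqslant2$, and each of their derivatives is bounded uniformly in $j$. So $\{k_j\}_{j\geqslant0}$ is bounded in $S$, and a change of variables gives, for $1\leqslant m\leqslant\infty$,
\begin{equation}\label{kernel}
\|K_j^\gamma\|_m\leqslant C\,2^{j(\gamma+n/m')},\qquad
\int|y|\,|K_j^\gamma(y)|\,dy\leqslant C\,2^{j(\gamma-1)}.
\end{equation}

\section{THREE LEMMAS}

The first lemma is a form of Bernstein's classical inequality.

\begin{lemma}\label{bern}
Let $\sigma,\tau\in\mathbb R$, $1\leqslant a\leqslant b\leqslant\infty$ and $\delta=(\sigma-n/a)-(\tau-n/b)$. Then
$$
\|\Delta_jf\|_{\tau,b}\leqslant C\,2^{-j\delta}\|f\|_{\sigma,a},\qquad f\in S,\ \ j\geqslant0.
$$
The same bound holds for $R_jf$ if $\delta>0$ or $(\tau,b)=(\sigma,a)$.
\end{lemma}

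\begin{proof}
Apply Young's inequality to $J_\tau\Delta_jf=K_j^{\tau-\sigma}*J_\sigma f$, using \eqref{kernel} with $1/m'=1/a-1/b$. If $\delta>0$, the bound for $R_jf$ follows by summing a geometric series. If $(\tau,b)=(\sigma,a)$, it holds because $R_j$ commutes with $J_\sigma$ and the convolution kernels of $I-R_j$ are bounded in $L_1$.
\end{proof}

The second lemma is the main one. For $j=0$ it places no condition on the spectrum of $w$.

\begin{lemma}\label{holder}
Let $\sigma\geqslant0$, let $j\geqslant 0$ be an integer, and let $h,w\in S$. Assume that $\hat h(\xi)=0$ for $|\xi|\geqslant2^{j+1}$ and, if $j\geqslant1$, that $\hat w(\xi)=0$ for $|\xi|\leqslant2^{j-1}$. Then, for $a,b,c\in[1,\infty]$ with $1/c=1/a+1/b$,
\begin{equation}\label{prod}
\|hw\|_{\sigma,c}\leqslant C\,\|h\|_a\|w\|_{\sigma,b},
\end{equation}
and, for $1\leqslant b<\infty$,
\begin{equation}\label{loc}
\Bigl(\int\|h_{(z)}w\|_{\sigma,b}^b\,dz\Bigr)^{1/b}\leqslant C\,\|h\|_b\|w\|_{\sigma,b}.
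\end{equation}
The constants do not depend on $j$.
\end{lemma}

\begin{proof}
For $\sigma=0$, estimate \eqref{prod} is H\"older's inequality, and \eqref{loc} follows from the identity
\begin{equation}\label{fub}
\|F(x-z)\,G(x)\|_{L_b(dx\,dz)}=\|F\|_b\|G\|_b.
\end{equation}

Let $\sigma>0$. Put $w_l=w$ for $0\leqslant l\leqslant j+2$ and $w_l=R_{l-2}w$ for $l\geqslant j+3$. We claim that
\begin{equation}\label{comm}
J_\sigma(hw)=h\,J_\sigma w+\sum_{l\geqslant0}\int K_l^\sigma(y)\,(h_{(y)}-h)\,(w_l)_{(y)}\,dy.
\end{equation}
The $l$-th integral equals $J_\sigma\Delta_l(hw_l)-h\,J_\sigma\Delta_lw_l$, and here $w_l$ may be replaced by $w$. Indeed, for $l\geqslant j+3$ the Fourier transforms of $w-w_l$ and $h(w-w_l)$ are supported in the ball about the origin of radius $2^{l-2}+2^{j+1}\leqslant2^{l-1}$, so $\Delta_l$ annihilates both functions. Summing over $l$ gives \eqref{comm}, with convergence in $S$.

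Take the $L_c$ norm in \eqref{comm}. By the inequalities of Minkowski and H\"older, the left side of \eqref{prod} is at most
$$
Q_a=\|h\|_a\|w\|_{\sigma,b}+\sum_{l\geqslant0}\|w_l\|_b\int|K_l^\sigma(y)|\,\|h_{(y)}-h\|_a\,dy.
$$
Next write \eqref{comm} for $h_{(z)}$, which has the same spectrum as $h$, and take the norm in $L_b(dx\,dz)$. By Minkowski's inequality and \eqref{fub}, the left side of \eqref{loc} is at most $Q_b$. So it suffices to prove that $Q_a\leqslant C\|h\|_a\|w\|_{\sigma,b}$ for all $a,b\in[1,\infty]$.

Since $\hat h(\xi)=\chi(2^{-j-1}\xi)\hat h(\xi)$, Young's inequality gives $\|\nabla h\|_a\leqslant C2^j\|h\|_a$. Hence $\|h_{(y)}-h\|_a\leqslant C\min(1,2^j|y|)\|h\|_a$, and by \eqref{kernel}
$$
\int|K_l^\sigma(y)|\,\|h_{(y)}-h\|_a\,dy\leqslant C\,2^{l\sigma}\min(1,2^{j-l})\,\|h\|_a.
$$
The assumption on $w$ gives $w=R_{\max(j-1,0)}w$. So Lemma~\ref{bern}, with $\tau=0$ and $\delta=\sigma$, shows that for every $l\geqslant 0$
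$$
\|w_l\|_b\leqslant C\,2^{-\sigma\max(j,l)}\|w\|_{\sigma,b}.
$$
Therefore
\[
Q_a\leqslant C\|h\|_a\|w\|_{\sigma,b}\Bigl(1+\sum_{l\leqslant j}2^{(l-j)\sigma}+\sum_{l>j}2^{j-l}\Bigr)\leqslant C\|h\|_a\|w\|_{\sigma,b}.\qedhere
\]
\end{proof}

The third lemma is the dual form of the inclusion $H^s_p\cdot H^t_r\subset H^s_p+H^t_r$.

\begin{lemma}\label{split}
Let $1\leqslant p,r<\infty$, $s\geqslant t\geqslant0$ and $s>n/p$. Then for all $v\in H^{-t}_{r'}\cap H^{-s}_{p'}$ and $f,g\in S$
$$
|\langle v,fg\rangle|\leqslant C\max\bigl(\|v\|_{-t,r'},\|v\|_{-s,p'}\bigr)\,\|f\|_{s,p}\|g\|_{t,r}.
$$
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{s,p}=\|g\|_{t,r}=1$. Put $\varepsilon=s-n/p>0$ and
$$
U_j=\Delta_jf\cdot R_jg,\qquad V_j=\Delta_jg\cdot R_{j+1}f.
$$
Then $U_j+V_j=R_jf\cdot R_jg-R_{j+1}f\cdot R_{j+1}g$, so
$$
fg=\sum_{j\geqslant0}(U_j+V_j)\quad\text{in } S.
$$
By \eqref{dual}, it is enough to show that each of the series $\sum U_j$ and $\sum V_j$ has its sum of norms at most $C$ in one of the spaces $H^t_r$, $H^s_p$. Both $U_j$ and $V_j$ are products $hw$ of the kind considered in Lemma~\ref{holder}. We apply \eqref{prod} to them and bound the factors by Lemma~\ref{bern}.

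First,
$$
\|U_j\|_{t,r}\leqslant C\|\Delta_jf\|_\infty\|R_jg\|_{t,r}\leqslant C\,2^{-j\varepsilon}.
$$
In the same way,
$$
\|V_j\|_{s,p}\leqslant C\|\Delta_jg\|_\infty\|R_{j+1}f\|_{s,p}\leqslant C\,2^{-j(t-n/r)},
$$
which finishes the proof if $t>n/r$.

If $t\leqslant n/r$, we estimate $V_j$ in $H^t_r$ instead. Put $b=\max(p,r)$ and $1/a=1/r-1/b$. Then
$$
\|V_j\|_{t,r}\leqslant C\|\Delta_jg\|_a\|R_{j+1}f\|_{t,b}
\leqslant C\,2^{-j(t-n/b)}\,2^{-j(\varepsilon-t+n/b)}=C\,2^{-j\varepsilon}.
$$
It remains to check that Lemma~\ref{bern} applies to $R_{j+1}f$ here, with $\delta=\varepsilon-t+n/b$. If $b=r$, then $\delta\geqslant\varepsilon>0$. If $b=p$, then $\delta=s-t$, so either $\delta>0$ or $(t,b)=(s,p)$.
\end{proof}

\section{PROOF OF THE MAIN THEOREM}

{\bf Proof of Theorem \ref{main}.} Put $r=q'$, so that $1\leqslant p,r<\infty$.

\smallskip

{\it Step 1.} By \eqref{dual} applied to $v=fu$, a distribution $u$ belongs to $M[H^s_p\to H^{-t}_q]$ and has norm at most $A$ if and only if
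\begin{equation}\label{form}
|\langle u,fg\rangle|\leqslant A\,\|f\|_{s,p}\|g\|_{t,r}\qquad\text{for all } f,g\in D.
\end{equation}
Suppose that \eqref{form} holds. Fixing first $f=\varphi$ and then $g=\varphi$, we see from \eqref{dual} that $\varphi u\in H^{-t}_q\cap H^{-s}_{p'}$ for every $\varphi\in D$, with
$$
\|\varphi u\|_{-t,q}\leqslant A\|\varphi\|_{s,p},\qquad
\|\varphi u\|_{-s,p'}\leqslant A\|\varphi\|_{t,r}.
$$
For $\varphi=\eta_{(z)}$ the right sides do not depend on $z$. This proves \eqref{emb}.

\smallskip

{\it Step 2.} Now assume $p\leqslant q$ and \eqref{cond}. Let $u\in H^{-t}_{q,\,unif}\cap H^{-s}_{p',\,unif}$ have norm $N$. We must prove \eqref{form} with $A=CN$. Interchanging the pairs $(s,p)$ and $(t,r)$ preserves \eqref{form}, the number $N$, and the condition $p\leqslant q$, which reads $1/p+1/r\geqslant1$. It turns (b) into (a). So we may assume (a).

\smallskip

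{\it Step 3.} The inverse Fourier transform of $\chi$ is real, and it is positive at the origin. Hence a suitable real multiple $\psi$ of it satisfies $\int\eta\psi^2\,dx=1$. For $f,g\in D$ we then have
$$
fg=\int\eta_{(z)}\cdot\psi_{(z)}f\cdot\psi_{(z)}g\,dz.
$$
The integrand is smooth and compactly supported in $(x,z)$, so $u$ may be applied under the integral sign. Lemma~\ref{split} with $v=\eta_{(z)}u$ and H\"older's inequality give
$$
|\langle u,fg\rangle|\leqslant CN\int F(z)\,G(z)\,dz\leqslant CN\,\|F\|_q\|G\|_r,
$$
where $F(z)=\|\psi_{(z)}f\|_{s,p}$ and $G(z)=\|\psi_{(z)}g\|_{t,r}$.

Since $\hat\psi(\xi)=0$ for $|\xi|\geqslant2$, Lemma~\ref{holder} applies with $j=0$ to $\psi$ and its translates. From \eqref{loc}, and from \eqref{prod} with $a=\infty$, we get
$$
\|G\|_r\leqslant C\|g\|_{t,r},\qquad\|F\|_p\leqslant C\|f\|_{s,p},\qquad\|F\|_\infty\leqslant C\|f\|_{s,p}.
$$
Finally, $p\leqslant q$ implies $\|F\|_q\leqslant\max(\|F\|_p,\|F\|_\infty)$. Thus \eqref{form} holds with $A=CN$, which proves the theorem. \qed

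\begin{remark}
The two hypotheses have separate roles. The condition $p\leqslant q$ is needed only to bound $\|F\|_q$ at the end of Step 3, and \eqref{cond} is needed only in Lemma~\ref{split}. Under (a), the hardest region of \cite{BS18} lies within the case $t>n/r$ of that lemma, which is the easier case here. In it the series $\sum U_j$ converges in $H^t_{q'}$ and the series $\sum V_j$ converges in $H^s_p$. These two series account for the two spaces on the right side of \eqref{emb}.
\end{remark}

\end{document}
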